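# Normalization fails for dLPA^ω: a counterexample, a repair, and a direct consistency proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miquey's calculus dLPA^ω proves dependent choice in classical arithmetic using control operators and lazily memoized streams. Its main theorem asserts normalization and consistency. We show that the normalization assertion is false: a closed proof of 0 = 0 diverges. We then give a short normalization proof for the fragment in which corecursive calls come last, which contains the proofs of countable and dependent choice. Finally, we prove consistency of the whole calculus, independently of normalization.

## 1. Results

Herbelin [H12] introduced the calculus dPA^ω and sketched a normalization argument. Miquey and Herbelin [MH18] treated simply typed call-by-need with control, without corecursion. Miquey [M18, M19] defined the sequent calculus dLPA^ω and stated two results [M19, §7.3]:

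- **Normalization:** every typable command is normalizable.
- **Consistency:** there is no closed proof of ⊥.

Both are deduced from one realizability interpretation, and I know of no other proof of either. Ariola, Downen and Herbelin [ADH26] have since implemented countable choice using coiteration and control.

The normalization statement cannot be proved at full strength.

**Theorem 1.** There is a command c, typable under the single hypothesis γ : (0=0)^⊥, whose only maximal reduction sequence is infinite.

The example uses a guarded stream whose tail is allocated before its head is computed. The choice proofs use the opposite order, which is safe.

**Theorem 2.** Every command or closure with a tail-corecursive typing derivation (§5) normalizes. This fragment contains the proof terms for AC_ℕ and DC.

**Theorem 3.** The whole of dLPA^ω, with unrestricted corecursion, is consistent.

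Theorem 1 uses only the published reduction rules. Theorem 2 uses two adjustments, stated in §2.2, to the rules for delimiters and terms. Theorem 3 is the published statement. It needs a new proof, because the published one rests on the same adequacy lemma as normalization.

The simplification comes from separating the two questions. The termination proof ignores dependent types, and the consistency proof gives no computational meaning to backtracking. We need no realizers paired with stores, compatible unions of stores, co-delimited continuations, observational equivalence or subject reduction. No lemma of [M18, M19, MH18] is used. We work in ZFC and make no claim about the reduction system of [H12].

## 2. The calculus

### 2.1 Syntax

Types are T ::= ℕ | T→T. The letters m, n denote numerals.

```
terms        t,u ::= x | 0 | S(t) | rec^t_xy[t0|tS] | λx.t | t u | wit p
term values  v   ::= x | n | λx.t
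proofs       p,q ::= a | ι_i(p) | (p,q) | (t,p) | λx.p | λa.p | refl
                   | fix^t_bx[p0|pS] | cofix^t_bx[p] | μα.c | μtp.c
values       V,W ::= a | ι_i(V) | (V,W) | (v,V) | λx.p | λa.p | refl
contexts     e   ::= f | α | tp | μ̃a.cτ
forcing      f   ::= [] | μ̃[a1.c1|a2.c2] | μ̃(a1,a2).c | μ̃(x,a).c
                   | t·e | q·e | μ̃=.c
commands     c   ::= ⟨p‖e⟩
thunks       θ   ::= fix^v_bx[p0|pS] | cofix^v_bx[p]
stores       τ   ::= ε | τ[a:=V] | τ[a:=θ] | τ[α:=e]
```

In a *closure* cτ, each binding scopes over c and the later bindings. As in [M18], bound variables are renamed to stay distinct. We write p t for μβ.⟨p‖t·β⟩.

A command *returns to* β if it has one of two forms, and β has no other occurrences:

- ⟨p‖β⟩;
- ⟨q‖e⟩, where q is NEF and e is a binder μ̃a, μ̃(a1,a2), μ̃(x,a) or μ̃[…] whose commands return to β.

Such a command is *NEF* (negative-elimination-free) if its returned and stored proofs are NEF. NEF proofs are generated from variables, refl and arbitrary λ-abstractions by injections, pairs, fix, cofix, and μβ.c with c a NEF command returning to β. Here β may be tp. In any proof μtp.c, the command c returns to tp.

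This is the reading given in the prose of [M19, §6.1]. Without the condition on returned proofs, μtp.⟨p‖tp⟩ would turn every proof into a NEF one.

### 2.2 Reduction

The following rules come from [M18, Fig. 2], with evident misprints corrected. An unchanged store is omitted.

```
⟨λx.p‖v·e⟩                  → ⟨p[v/x]‖e⟩
⟨λa.p‖q·e⟩                  → ⟨q‖μ̃a.⟨p‖e⟩⟩
⟨μα.c‖e⟩τ                   → cτ[α:=e]
⟨V‖μ̃a.cτ'⟩τ                 → cτ[a:=V]τ'
⟨ι_i(V)‖μ̃[a1.c1|a2.c2]⟩τ    → c_i τ[a_i:=V]
⟨(V1,V2)‖μ̃(a1,a2).c⟩τ       → cτ[a1:=V1][a2:=V2]
⟨(v,V)‖μ̃(x,a).c⟩τ           → c[v/x]τ[a:=V]
⟨refl‖μ̃=.c⟩                 → c
⟨θ‖e⟩τ                      → ⟨a‖e⟩τ[a:=θ]

For proofs that are not values:
⟨ι_i(p)‖e⟩  → ⟨p‖μ̃a.⟨ι_i(a)‖e⟩⟩
⟨(p,q)‖e⟩   → ⟨p‖μ̃a1.⟨q‖μ̃a2.⟨(a1,a2)‖e⟩⟩⟩
⟨(v,p)‖e⟩   → ⟨p‖μ̃a.⟨(v,a)‖e⟩⟩

Lookup:
⟨V‖α⟩ → ⟨V‖e⟩   if [α:=e] is in the store
⟨a‖f⟩ → ⟨V‖f⟩   if [a:=V] is in the store

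Forcing, where e = μ̃a.⟨a‖f⟩τ':
⟨a‖f⟩τ[a:=cofix^v_bx[p]]τ'       → ⟨p[v/x]‖e⟩τ[b:=λy.cofix^y_bx[p]]
⟨a‖f⟩τ[a:=fix^0_bx[p0|pS]]τ'     → ⟨p0‖e⟩τ
⟨a‖f⟩τ[a:=fix^(n+1)_bx[p0|pS]]τ' → ⟨pS[n/x]‖e⟩τ[b:=fix^n_bx[p0|pS]]
```

We make two adjustments. Neither affects the counterexample.

**Delimiters.** The published rules reduce under μtp. Forcing a thunk there can move variables out of their scope. We instead use ⟨μtp.c‖e⟩ → c[e/tp], which is how the poles of [M19, §7.2] treat delimiters. The two published rules for λa then merge into the one above.

**Terms.** The published rule for wit p requires the store to remain unchanged, so it cannot run a choice function. We evaluate terms by value and let wit run its argument:

```
K ::= ⟨(□,p)‖e⟩ | ⟨fix^□…‖e⟩ | ⟨cofix^□…‖e⟩ | ⟨λx.p‖□·e⟩
    | K[□ u] | K[v □] | K[S(□)] | K[rec^□…]

K[(λx.t) v] → K[t[v/x]]     K[wit p]      → ⟨p‖μ̃(x,a).K[x]⟩
K[rec^0…]   → K[t0]         K[rec^(n+1)…] → K[(λy.tS[n/x]) (rec^n…)]
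```

### 2.3 Typing

Formulas are

A, B ::= ⊤ | ⊥ | t=u | X(t) | A∧B | A∨B | ∃x^T.A | ∀x^T.A | Πa:A.B | ν^t_Xx A,

with X positive in the body of ν. Following [M19, §7.2], X(t) replaces the original encoding f(t)=0. All formulas, including those inside a conversion, are well formed. That is, each equation and each predicate variable has a specified argument type, and its arguments are typable at that type.

Conversion ≡ is the congruence generated by:

- β-reduction and the recursion equations on terms;
- replacing a NEF proof p by q when ⟨p‖α⟩ reduces to ⟨q‖α⟩, and replacing wit p by t when it reduces to ⟨(t,q)‖α⟩;
- (0=S(t)) ≡ (S(t)=0) ≡ ⊥ and (S(t)=S(u)) ≡ (t=u);
- ν^t_Xx A ≡ A[t/x][ν^y_Xx A / X(y)].

Judgments carry hypotheses Γ and a list σ of dependencies {p|q}. The formula σ(A) results from replacing each pattern p by q, for those entries with q NEF. Below we display only the added hypotheses.

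Terms are typed as in System T, and wit p : T if p : ∃x^T.A is NEF. Variables have their declared types, and types may be converted. The connectives have these rules.

| C | Proofs of C | Contexts of type C^⊥ |
|---|---|---|
| A∧B | (p,q), if p:A and q:B | μ̃(a1,a2).c, if a1:A, a2:B ⊢ c |
| A1∨A2 | ι_i(p), if p:A_i | the case binder, if a_i:A_i ⊢ c_i for both i |
| ∃x^T.A | (t,p), if t:T and p:A[t/x] | μ̃(x,a).c, if x:T, a:A ⊢ c |
| ∀x^T.A | λx.p, if x:T ⊢ p:A | t·e, if t:T and e:A[t/x]^⊥ |
| Πa:A.B | λa.p, if a:A ⊢ p:B | q·e, if q:A, e:B[q/a]^⊥, and q is NEF or a∉FV(B) |
| t=u | refl, if t and u coincide | μ̃=.⟨p‖e⟩, if p:A[t/x] and e:A[u/x]^⊥ |
| ⊥ | none | [] |

The remaining rules are as follows.

- μα.c : A if α:A^⊥ ⊢ c. Dually, μ̃a.cτ : A^⊥ if a:A ⊢ cτ.
- ⟨p‖e⟩ is typable if p:A, e:B^⊥ and σ(A)=σ(B).
- fix^t_bx[p0|pS] : A[t/x] if t:ℕ, p0:A[0/x] and x:ℕ, b:A ⊢ pS:A[S(x)/x].
- cofix^t_bx[p] : ν^t_Xx A if t:T and x:T, b:∀y^T.X(y) ⊢ p:A, with X not free in Γ.
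- A closure is typed by typing its bindings from left to right, then its command. Each binding extends Γ, and [a:=p] also adds {a|p} to σ.
- μtp.c : B if tp:B^⊥ ⊢ c in *dependent mode*. In this mode, at each cut ⟨q‖e⟩ on the way to tp, a branch of e with pattern p is typed with {p|q} added to σ.

## 3. Eliminating the store

We substitute stored values and contexts, and keep only the thunks, as nested binders. This resembles the presentation of call-by-need in [AHS11].

The *let-calculus* has no stores. Its commands are ⟨p‖e⟩ and let a=θ in c. A command *needs* a if it consists of zero or more lets around ⟨a‖f⟩, with this occurrence of a free.

Its rules are those of §2.2, with value and context bindings performed as substitutions and with no lookup. Reduction is allowed under let. Allocation becomes ⟨θ‖e⟩ → let a=θ in ⟨a‖e⟩. When c needs a, forcing becomes:

```
let a=cofix^v_bx[p] in c → ⟨p[v/x, λy.cofix^y_bx[p]/b]‖μ̃a.c⟩
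let a=fix^0… in c        → ⟨p0‖μ̃a.c⟩
let a=fix^(n+1)… in c    → let b=fix^n… in ⟨pS[n/x]‖μ̃a.c⟩
```

Reduction is deterministic, so a command terminates if and only if any given reduct does. Substituting a value for a free variable preserves each redex, and preserves being a value or a non-value. Hence:

**(Sub)** If c → c′, then c[V/a] → c′[V/a].

The *read-back* of a closure processes its bindings from last to first. It substitutes each value or context, and turns each [a:=θ] into an enclosing let. Closures inside contexts are read back in the same way.

**Lemma 4.** A closure terminates if and only if its read-back does.

*Proof.* A lookup leaves the read-back unchanged. Only finitely many lookups can occur in succession, because each binding refers only to earlier ones.

Every other step becomes exactly one step, by the corresponding rule. For forcing, the read-back of ⟨a‖f⟩τ′ is the command c that needs a.

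Finally, suppose no rule applies to a closure. Then no lookup is pending, so read-back exposes no new constructor or binder at a position inspected by a rule. The read-back is therefore normal. ∎

From now on we identify syntax with its read-back.

## 4. The counterexample

Put

Q = ∀y^ℕ.(0=0),  A = ∃y^ℕ.Q,  Str = ν^0_Xx (X(0) ∧ A).

Then Str ≡ Str ∧ A. A stream cell has the form (tail, (number, function)). Abbreviate μ̃(s,h).⟨h‖μ̃(y,k).c⟩ by μ̃(s,(y,k)).c. With γ : (0=0)^⊥, define:

```
z         = λy.refl                                 : Q
H         = μα.⟨(0, λy.μδ.⟨(y,z)‖α⟩)‖α⟩             : A
θ         = cofix^0_bx[(b 0, H)]                    : Str
drop(t,s) = fix^t_dx[s | μβ.⟨d‖μ̃(r,h).⟨r‖β⟩⟩]       : Str

R(s,k) = ⟨s‖μ̃(_,(y,_)).⟨k‖S(y)·γ⟩⟩
M(s)   = ⟨s‖μ̃(_,(y,_)).⟨drop(y,s)‖μ̃(s',(_,k)).R(s',k)⟩⟩
c*     = ⟨θ‖μ̃s.M(s)⟩
```

**Typing.** In H take α:A^⊥ and δ:(0=0)^⊥. The body of θ has type X(0)∧A. In drop, take t:ℕ, s:Str and the constant induction formula Str. Using Str ≡ Str∧A, the commands R(s,k) and M(s) are typable for s:Str and k:Q.

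Thus c\* is typable, and μγ.c\* is a closed proof of 0=0. The same derivation works with f(0)=0 in place of X(0).

**Four calculations.** For a value W and a context e, put

κ(W,e) = λy.μδ.⟨(y,z)‖μ̃h.⟨(W,h)‖e⟩⟩.

(1) *If c needs s and e = μ̃s.c, then*

let s=θ in c →⁺ let s′=θ in c[(s′,(0,κ(s′,e)))/s].

Forcing θ first evaluates the recursive call, which allocates s′. This gives

let s′=θ in ⟨H‖μ̃h.⟨(s′,h)‖e⟩⟩.

Then H captures the displayed context and returns (0,κ(s′,e)) to it.

(2) ⟨κ(W,μ̃s.c)‖m·γ⟩ →⁺ c[(W,(m,z))/s].

(3) R((W,(m,V)),k) →⁺ ⟨k‖(m+1)·γ⟩.

Both follow directly from the rules.

(4) *For values W and k, let U_0 = (W,(0,k)) and U_j = (U_{j−1},(j,z)). Then M(U_n) →⁺ R(W,k).*

To prove this, we show that for j ≤ n and every forcing context f not containing d,

let d=drop(j,U_n) in ⟨d‖f⟩ →⁺ ⟨U_{n−j}‖f⟩.

The case j=0 is immediate. For j+1, the command reduces to

let d′=drop(j,U_n) in ⟨d′‖μ̃(r,h).⟨r‖μ̃d.⟨d‖f⟩⟩⟩.

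The induction hypothesis and two further steps give ⟨U_{n−j−1}‖f⟩. Now M(U_n) reads the number n, drops n cells to reach U_0, and continues with R(W,k).

**The infinite run.** Define

e_0 = μ̃s.M(s),  e_{i+1} = μ̃s.R(s,κ(s,e_i)),  c_i = let s=θ in R(s,κ(s,e_i)).

We have c\* →⁺ let s=θ in M(s). By (1), and (4) with n=0, this reduces to c_0.

Fix i. Put U_0 = (s′,(0,κ(s′,e_{i+1}))) and define U_j as in (4). By (1),

c_i →⁺ let s′=θ in R(U_0,κ(U_0,e_i)).

Under this let, apply (3) followed by (2), i+1 times, and then apply (4):

```
R(U_0,κ(U_0,e_i)) →⁺ R(U_1,κ(U_1,e_{i−1})) →⁺ … →⁺ R(U_i,κ(U_i,e_0))
                  →⁺ M(U_{i+1})
                  →⁺ R(s',κ(s',e_{i+1})).
```

Hence c_i →⁺ c_{i+1} for every i. By Lemma 4, c\* diverges in the machine with stores.

The run contains no tp and no λa, and every term it evaluates is already a numeral. So it uses only unmodified published rules, and exactly one rule applies at each step. This proves Theorem 1. ∎

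**Why it diverges.** Each tail is allocated before the continuation of its head is captured. Backtracking to the head therefore keeps the evaluated tail, whereas backtracking to the tail resets the head. Every new cell thus lets all the earlier cells change once more.

**A gap in the published proof.** That proof interprets ν by the union of the falsity values of its finite approximants. The conversion rule requires this union to be invariant under unfolding. This is not established, and [M19, §8] observes that the usual continuity argument for it is unavailable.

## 5. Normalization for tail corecursion

Fix the recursion variable b : ∀y^T.X(y). *Tail derivations* of judgments g:B are generated by five clauses. In each, b is not free in p or t.

1. Any derivation of p:B.
2. The call b t : X(t), from t:T.
3. The introductions ι_i(g), (t,g) and (p,g), from a tail derivation for g.
4. The usual derived rules for let, split, dest and case, with scrutinee p and tail branches. These are the proofs μβ.⟨p‖h⟩, where h is the corresponding μ̃-binder, its branches are ⟨g‖β⟩, and β occurs nowhere else. The variable β may be tp.
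5. Conversion.

A derivation is *tail-corecursive* if the body of every cofix in it has a tail derivation. The only cofix bodies in the proofs of AC_ℕ and DC are

(H x, b S(x))  and  dest (H x) as (y,a) in (y,(a, b y)),

where H now stands for the premise of the axiom. Both have tail derivations.

We use reducibility by orthogonality [K09, LS05]. The cofix case follows the classical argument for bar recursion by infinite terms and dependent choice [T71, BBC98].

### 5.1 Reducibility

A *spine* is C ::= □ | ι_i(C) | (V,C) | (v,C). Enlarge the let-calculus with two kinds of values:

- infinite nestings C_0[C_1[…]] of nonempty spines, identified with C_0[W] for W = C_1[…];
- a constant Ω, with ⟨Ω‖f⟩ → ⟨Ω‖f⟩.

This is an inductive definition with countable branching. We take uncountably many variables, so that fresh ones exist. Determinism and (Sub) still hold, and runs of ordinary commands are unchanged.

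For a set P of proofs, let P^⊥ be the set of contexts e such that ⟨p‖e⟩ terminates for all p∈P. Let P^⊥⊥ be the set of proofs that terminate against every e∈P^⊥.

Define sets ‖T‖ of term values. Each contains all term variables. In addition, ‖ℕ‖ contains the numerals, and ‖T→U‖ contains each λx.t such that t[v/x] is good for U for all v∈‖T‖. Here t is *good for U* if K[t] terminates whenever K[v] terminates for all v∈‖U‖.

Let ξ assign to each predicate variable a set of values containing all proof variables. The set ‖A‖ξ consists of all proof variables, together with the following values (ξ is omitted when unchanged):

```
⊤, ⊥, t=u   refl
X(t)        the elements of ξ(X)
A∧B         (V,W) with V∈‖A‖, W∈‖B‖
A1∨A2       ι_i(V) with V∈‖A_i‖
∃x^T.A      (v,V) with v∈‖T‖, V∈‖A‖
∀x^T.A      λx.p with p[v/x]∈‖A‖^⊥⊥ for all v∈‖T‖
Πa:A.B      λa.p with p[V/a]∈‖B‖^⊥⊥ for all V∈‖A‖
ν^t_Xx A    the elements of the greatest fixed point of Z ↦ ‖A‖ξ[X↦Z]
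```

Positivity makes the last operator monotone. These sets ignore all terms in formulas and respect unfolding. They are therefore invariant under ≡ and σ.

**Lemma 5.**

(a) Let E be ι_i(□), (□,q), (V,□) or (v,□). If p∈P^⊥⊥ and E[P] ⊆ P′^⊥⊥, then E[p]∈P′^⊥⊥.

(b) Let E be (□,p), fix^□… or cofix^□…. If t is good for T and E[v]∈P^⊥⊥ for all v∈‖T‖, then E[t]∈P^⊥⊥.

*Proof.* (a) Take e∈P′^⊥. If E=(□,q), put e′ = μ̃a1.⟨q‖μ̃a2.⟨(a1,a2)‖e⟩⟩. Otherwise put e′ = μ̃a.⟨E[a]‖e⟩. For every proof r, one of ⟨E[r]‖e⟩ and ⟨r‖e′⟩ reduces to the other. Thus e′∈P^⊥, and the conclusion follows.

(b) The command ⟨E‖e⟩ is a term context K. ∎

Let P be a set of values containing all variables. Call θ *safe for P* if let a=θ in c terminates whenever μ̃a.c∈P^⊥. By the allocation rule, a safe thunk belongs to P^⊥⊥.

**Lemma 6.** Suppose μ̃a.c∈P^⊥ and let a=θ in c diverges. Then c reduces to some c′ such that c′ needs a, μ̃a.c′∈P^⊥, and let a=θ in c′ diverges.

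*Proof.* The command c[V/a] terminates for all V∈P. Taking V=a gives a normal form c′ of c. By (Sub), μ̃a.c′∈P^⊥. The reduct let a=θ in c′ diverges although c′ is normal, so c′ needs a. ∎

### 5.2 Adequacy

A substitution ρ is *valid* for Γ and ξ if it sends each x:T into ‖T‖, each a:A into ‖A‖, and each α:A^⊥ (including tp) into ‖A‖^⊥.

**Proposition 7.** For a tail-corecursive derivation, any ξ, and any valid ρ:

- if t:T, then tρ is good for T, and lies in ‖T‖ if t is a value;
- if p:A, then pρ∈‖A‖^⊥⊥; moreover pρ∈‖A‖ if p is a value, and pρ is safe for ‖A‖ if p is a thunk;
- if e:A^⊥, then eρ∈‖A‖^⊥;
- commands and closures terminate under ρ.

*Proof.* We use induction on the derivation.

*Structural rules.* Variables, cuts and conversions are immediate. For μ and μ̃, one step leads to an instance of the premise. The dependent mode is the same, since σ has no effect on the sets.

*Left rules.* Against a variable, a forcing context gives a normal command, and so does [] against refl. Against its constructor, a pattern binder steps to an instance of its premise. For q·e, the command steps to ⟨qρ‖μ̃a.⟨p‖eρ⟩⟩, whose context lies in ‖A‖^⊥. For t·e, apply goodness of tρ to ⟨λx.p‖□·eρ⟩.

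*Right rules.* Values satisfy the defining clauses of the sets. Other pairs and injections follow from Lemma 5.

*Terms.* Variables, numerals and abstractions are immediate. For successor, application and rec, the contexts K let us assume that the evaluated subterms are values in the appropriate sets. The resulting term is then stuck on a variable, or is a numeral, or steps to a good term. For rec, the last assertion is by induction on the numeral. Finally, K[wit pρ] steps to ⟨pρ‖μ̃(x,a).K[x]⟩, whose context lies in ‖∃x^T.A‖^⊥.

*Stores.* Treat the bindings from left to right. A value or context extends ρ. A thunk of type A gives let a=θρ in c, where c[V/a] terminates for every V∈‖A‖. Safety of θρ applies.

*Fix.* By Lemma 5(b), it suffices to prove safety for each index v∈‖ℕ‖. By Lemma 6, we may consider let a=fix^v… in c with c needing a and μ̃a.c∈‖A‖^⊥.

If v is a variable, the command is normal. Otherwise use induction on the numeral. At 0 the command steps to ⟨p0ρ‖μ̃a.c⟩, which terminates. At n+1 it steps to let b=fix^n… in ⟨pSρ[n/x]‖μ̃a.c⟩. The body terminates for every value of b in ‖A‖, and fix^n… is safe.

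*Cofix.* Let the body be g:A. Put

G = ‖ν^t_Xx A‖ξ,  θ_v = cofix^v_bx[gρ],  L = λy.θ_y,  ‖B‖_Z = ‖B‖ξ[X↦Z].

Thus G = ‖A‖_G. By Lemma 5(b), it suffices to show that θ_v is safe for G for every v∈‖T‖.

Say that a spine C *fits* B if C[W]∈‖B‖_Z whenever G ⊆ Z and W∈Z. Put

P(B) = ‖B‖_G ∪ { C[θ_v] : v∈‖T‖ and C fits B }.

**Claim.** Let g′:B be a tail judgment in the derivation of g:A. Let ρ′ send b to L and be valid at ξ[X↦G] for the other hypotheses. Then g′ρ′∈P(B)^⊥⊥.

The variable X is positive in every such B, because it is positive in A and conversion preserves polarities. We prove the claim by induction on the five clauses.

1. Apply the main induction hypothesis. The value assigned to b is irrelevant.
2. The spine □ fits X(t), and ⟨L‖v·e⟩ → ⟨θ_v‖e⟩. Use goodness of tρ′.
3. Use Lemma 5. For example, if V∈‖B1‖_G, then V∈‖B1‖_Z for all Z ⊇ G, by positivity. So (V,□) maps P(B2) into P(B1∧B2). The same reasoning applies to ι_i(□) and (v,□).
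4. Let the scrutinee have type B′, and take e∈P(B)^⊥. The hypotheses for the branches give hρ′[e/β]∈(‖B′‖_G)^⊥. Apply the main induction hypothesis to the scrutinee.
5. Conversion does not change P(B).

This proves the claim.

Call (v,a,c) *bad* if v∈‖T‖, c needs a, μ̃a.c∈G^⊥, and let a=θ_v in c diverges. By Lemma 6, it suffices to exclude bad triples.

Given a bad triple, the reduct ⟨gρ[v/x,L/b]‖μ̃a.c⟩ diverges. By the claim, μ̃a.c∉P(A)^⊥. Since μ̃a.c∈G^⊥, some ⟨C[θ_v′]‖μ̃a.c⟩ diverges, with v′∈‖T‖ and C fitting A. By induction on C, this command reduces to

let a′=θ_v′ in c[C[a′]/a],  with a′ fresh.

As C maps G into G, we have μ̃a′.c[C[a′]/a]∈G^⊥. Lemma 6 gives a new bad triple (v′,a′,c′) with c[C[a′]/a] →\* c′. If C≠□, this takes at least one step, since the variable at the head of c has been replaced by a constructor.

By dependent choice, we obtain bad triples (v_n,a_n,c_n) and spines C_n fitting A, with

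c_n[C_n[a_{n+1}]/a_n] →\* c_{n+1}.

Let W_n = C_n[C_{n+1}[…]], ending in Ω if the spines are eventually empty. Then W_n = C_n[W_{n+1}].

Put Z = G ∪ {W_n : n∈ℕ}. By monotonicity and fitting, Z ⊆ ‖A‖_Z. Hence Z ⊆ G, so c_0[W_0/a_0] terminates. On the other hand, (Sub) gives

c_n[W_n/a_n] →\* c_{n+1}[W_{n+1}/a_{n+1}]  for all n.

If infinitely many C_n are nonempty, this is an infinite run. Otherwise it reaches some c_n[Ω/a_n], which loops because c_n needs a_n. Both cases are contradictions. ∎

**Proof of Theorem 2.** The identity substitution is valid: variables belong to all the sets, and ⟨V‖α⟩ is normal. Apply Proposition 7 and Lemma 4. ∎

## 6. Consistency of the whole calculus

We return to finite syntax and allow all derivations. As in modified realizability, a formula will denote a set of witnesses. NEF proofs never eliminate ∀, Π or equality, so these formulas need only a truth value. Only terms and NEF proofs receive denotations.

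### 6.1 Terms and NEF proofs

Take the standard solution [SP82] of the domain equation

D ≅ (1 + D + D + D + D×D + [D→D])_⊥.

It has non-strict constructors 0, S, ι_1, ι_2 and pairing. It contains the continuous functions on D and all infinite constructor trees. A destructor applied to the wrong kind of element returns the least element ⊥_D.

Given an environment ρ, interpret variables, constructors, term abstraction and term application as usual. Interpret both rec and fix by primitive recursion on the constructors 0 and S. Further, set

```
⟦wit p⟧ = π_1⟦p⟧          ⟦refl⟧ = ⟦λx.p⟧ = ⟦λa.p⟧ = ⊥_D
⟦μβ.c⟧  = ⟦c⟧             ⟦cofix^t_bx[p]⟧ρ = ⟦p⟧ρ[x↦⟦t⟧ρ, b↦⊥_D]
⟦⟨p‖e⟩⟧ = ⟦e⟧(⟦p⟧)        ⟦β⟧ = identity
```

A μ̃-binder binds its argument, using projections for pairs and case analysis for injections. A let or stored proof binds its variable to its denotation.

**Lemma 8.** If a forward conversion step takes t to t′, then ⟦t′⟧ρ ⊑ ⟦t⟧ρ.

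*Proof.* The β and recursion equations hold in D. For a NEF command c returning to β, induction on c gives ⟦c[e/β]⟧ ⊑ ⟦e⟧(⟦c⟧). The inequality can be strict only when a case analysis fails and returns ⊥_D. So μ-steps do not increase the denotation.

All other steps of NEF commands preserve it, directly by the definitions. Monotonicity finishes the proof. It also covers the published variants that reduce under μtp or inside wit. ∎

Define partial equivalence relations on D. Put d ≈_ℕ d′ if d and d′ are the same numeral. Put d ≈_{T→U} d′ if they send ≈_T-related arguments to ≈_U-related results. By induction on T, each relation is upward closed in both arguments. Write Tot(T) = {u : u ≈_T u}.

For formulas, take the greatest family of relations such that d ≈_A d′ implies:

- for a conjunction, d and d′ are pairs with related components;
- for a disjunction, they are the same injection of related elements;
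- for ∃x^T.B, they are pairs with components related by ≈_T and ≈_B;
- for a ν-formula, they are related at its unfolding.

Other formulas impose no condition. These relations ignore terms and are invariant under ≡ and σ.

An environment also assigns to each X a family ρ(X) : D → 𝒫(D). Over Γ, write ρ ≈ ρ′ if term and proof variables have related values, and ρ(X)(u) = ρ′(X)(u′) whenever u and u′ are related at the argument type of X.

**Lemma 9.** Let ρ ≈ ρ′. If t:T, then ⟦t⟧ρ ≈_T ⟦t⟧ρ′. If p:A is NEF, then ⟦p⟧ρ ≈_A ⟦p⟧ρ′.

*Proof.* Use induction on the derivation, for all substitutions of formulas for its predicate variables. Prove simultaneously that NEF commands have related results at their return type, and that their contexts send related arguments to related results.

Constructors, destructors, abstraction, application and wit follow from the definitions. Cuts and conversions do not change the relations. For rec and fix, use induction on the common numeral. For cofix, use the premise with the ν-formula substituted for X. The type of b imposes no condition, so the results are related at the unfolding. ∎

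### 6.2 Formulas

Write [φ] for D if φ holds, and for ∅ otherwise. Define |A|ρ ⊆ D by:

```
|⊤| = D      |⊥| = ∅      |t=u|ρ = [⟦t⟧ρ ≈_T ⟦u⟧ρ]   (T the equation's type)
|X(t)|ρ     = ρ(X)(⟦t⟧ρ)
|A∧B|ρ      = {(d,d') : d∈|A|ρ, d'∈|B|ρ}
|A1∨A2|ρ    = {ι_i(d) : d∈|A_i|ρ}
|∃x^T.A|ρ   = {(u,d) : u∈Tot(T), d∈|A|ρ[x↦u]}
|∀x^T.A|ρ   = [ |A|ρ[x↦u] ≠ ∅ for all u∈Tot(T) ]
|Πa:A.B|ρ   = [ |B|ρ[a↦d] ≠ ∅ for all d∈|A|ρ ]
|ν^t_Xx A|ρ = G(⟦t⟧ρ)
```

In the last line, G is the greatest fixed point of the monotone operator Z ↦ (u ↦ |A|ρ[X↦Z, x↦u]). The definition is compositional, so substitution agrees with updating ρ. Also, d∈|A|ρ implies d ≈_A d, by coinduction.

**Lemma 10.** If ρ ≈ ρ′ and A ≡ B, then |A|ρ = |B|ρ′.

*Proof.* First take B=A and use induction on A. Atoms follow from Lemma 9. At a quantifier or product, extend both environments by the same self-related element. At ν, the transfinite approximants of the two greatest fixed points agree on related arguments, hence so do the fixed points.

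The same induction handles one conversion step. For a step in a term, Lemmas 8 and 9 and upward closure show that the old and new denotations are related. The arithmetic conversions hold for numerals, and unfolding is the fixed-point equation. ∎

The next lemma shows that inhabitation depends only on where the predicates are inhabited, and not on their particular witnesses.

Suppose given maps h_X : D×D → D, and let d∈|A|ρ. Read d along A, passing through ∧, ∨ and ∃, unfolding ν, and binding each existential variable to the witness found in d. On reaching X(t) with X free, replace the current subtree d_0 by h_X(⟦t⟧,d_0). Leave everything else unchanged. Call the resulting, possibly infinite, tree h_A(d). By coinduction, h_A(d) ≈_A d.

**Lemma 11.** Let ρ ≈ ρ and ρ′ ≈ ρ′ differ only on predicate variables. Suppose that, for each X and each total u:

- ρ(X)(u) is empty if and only if ρ′(X)(u) is;
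- h_X(u,·) maps ρ(X)(u) into ρ′(X)(u).

Then h_A maps |A|ρ into |A|ρ′.

*Proof.* Use induction on A. Given the first condition, suitable maps exist in both directions, by choice. So the induction hypothesis also says that a subformula is inhabited at ρ if and only if it is inhabited at ρ′. This settles ∀. Atoms, ∧, ∨ and ∃ are immediate.

Suppose Πa:B.C is inhabited at ρ, and let d′∈|B|ρ′. The hypothesis for B, in the reverse direction, gives d∈|B|ρ with d ≈_B d′. Then C is inhabited at ρ[a↦d]. By Lemma 10 it is inhabited at ρ[a↦d′]. By the hypothesis for C it is inhabited at ρ′[a↦d′].

For ν^t_Yy B, let G be the greatest fixed point at ρ. Let h_Y(u,·) be the replacement map of this ν-formula at index u. Put

G′(u) = { h_Y(u′,d) : u′ ≈ u and d∈G(u′) }.

Both G and G′ respect ≈, and they are inhabited at the same total arguments. Reading along the ν-formula amounts to reading along B and using h_Y at Y. So the hypothesis for B, together with Lemma 10, gives

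G′(u) ⊆ |B|ρ′[Y↦G′, y↦u].

Hence G′ is contained in the greatest fixed point at ρ′. ∎

**Lemma 12.** Let ρ ≈ ρ, and let 𝟙 be the constant family with value D. Suppose |A|ρ[X↦𝟙, x↦u] is nonempty for all u∈Tot(T). Then the greatest fixed point G interpreting ν_Xx A is nonempty at every such u.

*Proof.* Choose d_u in each of these sets. Solve the equations

s_u = h_A(d_u)  (u∈Tot(T)),

where A is read with x↦u, h_X(u′,d)=s_{u′}, and h_Y(u′,d)=d for the other predicate variables. The right sides only insert the unknowns into fixed trees. They are therefore continuous in the family s, and a least solution exists.

Put Z(u) = {s_{u′} : u′ ≈_T u}. Lemmas 11 and 10 give Z(u) ⊆ |A|ρ[X↦Z, x↦u]. Thus Z ⊆ G. ∎

### 6.3 Soundness

Say that ρ *satisfies the hypotheses* of a judgment if:

- ρ ≈ ρ, and ρ(a)∈|A|ρ for each a:A in Γ;
- ⟦p⟧ρ=⟦q⟧ρ for each {p|q} in σ with q NEF;
- |A|ρ=∅ for each α:A^⊥ free in the expression being typed.

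The second condition gives |σ(A)|ρ=|A|ρ.

**Proposition 13.** Let ρ satisfy the hypotheses of a derivable judgment.

(a) If the judgment is p:A, then |A|ρ≠∅. If p is NEF, then ⟦p⟧ρ∈|A|ρ.

(b) If it is e:A^⊥, then |A|ρ=∅.

(c) It is not a judgment typing a command or closure.

(d) For a command or closure returning to β:B^⊥, drop the requirement |B|ρ=∅. Then |B|ρ≠∅, and this set contains the denotation if the command or closure is NEF.

*Proof.* We use simultaneous induction on derivations. Variables are immediate, and conversions follow from Lemma 10.

*Cuts and μ.* For (c), the premises of a cut would make the same set both empty and nonempty. For μα.c:A, emptiness of |A|ρ would contradict (c). For μtp.c, and for the NEF assertion about μα.c, use (d).

*Returning commands.* For ⟨p‖β⟩, use (a). For ⟨q‖e⟩ with q:A NEF, (a) gives ⟦q⟧ρ∈|A|ρ. This element selects a branch of e and gives witnesses for its pattern variables. The pattern then denotes ⟦q⟧ρ, so any new dependency holds. Apply (d) to the branch.

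*Right rules.* Pairs and injections combine the witnesses of their premises, with terms total by Lemma 9. That lemma also validates refl. For an abstraction, the premise gives inhabitation for every argument. The formula therefore denotes D, which contains ⊥_D.

*Left rules.* For μ̃a and the pair and case binders, a witness of the formula would extend ρ so as to contradict (c). The case [] is immediate.

For t·e, the total element ⟦t⟧ρ refutes the universal formula. For q·e, use the argument ⟦q⟧ρ if q is NEF. Otherwise the codomain does not depend on the argument, and any witness given by (a) will do.

For μ̃=.⟨p‖e⟩, truth of t=u would give |A[t/x]|ρ=|A[u/x]|ρ by Lemma 10. The first set is nonempty and the second is empty.

*Stores.* Extend ρ from left to right. For [a:=p], use ⟦p⟧ρ if p is NEF, and any witness given by (a) otherwise. For [α:=e], (b) gives the required emptiness.

*Fix.* By induction on n, the premises make |A|ρ[x↦n] nonempty. In the NEF case, this set contains the nth value of the recursion. By Lemma 9, ⟦t⟧ρ is a numeral.

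*Cofix.* With X↦𝟙, the type of b denotes D. The premise and Lemma 12 then show that G(u)≠∅ for every total u. This gives the first part of (a).

Consequently, the type of b also denotes D with X↦G. If the body p is NEF, apply the premise again to obtain

⟦p⟧ρ[x↦⟦t⟧ρ, b↦⊥_D] ∈ |A|ρ[X↦G, x↦⟦t⟧ρ] = G(⟦t⟧ρ). ∎

**Proof of Theorem 3.** By Proposition 13(a), a closed proof of ⊥ would make |⊥|=∅ nonempty. ∎
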